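# Finite length of exceptional theta lifts from one $\mathfrak{sl}_2$-triple

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loke and Savin proved that big theta lifts have finite length for thirteen split dual pairs in $E_6$, $E_7$ and $E_8$. We give a short uniform proof. A failure of finiteness would produce a root $\mathfrak{sl}_2$ orthogonal to the dual pair, and a trace inequality shows that there is none. The only property of the minimal representation that we use, besides finite generation, is its defining one. The proof applies to all real forms.

## 1. The theorem

All Lie algebras are complexified. Let $H$ be a connected real Lie group with finite centre whose Lie algebra $\mathfrak e$ is of type $E_6$, $E_7$ or $E_8$. Fix a Cartan involution $\theta$, with maximal compact subgroup $K$ and decomposition $\mathfrak e=\mathfrak k\oplus\mathfrak p$.

Let $\mathcal O\subset\mathfrak e$ be the minimal nilpotent orbit, that is, the orbit of a root vector. Its closure is the cone $\overline{\mathcal O}=\mathcal O\cup\{0\}$. We identify $S=\operatorname{Sym}(\mathfrak e)$ with the polynomial functions on $\mathfrak e$ by the Killing form.

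Let $\mathfrak a$ be a member of the standard chain
$$A_1\subset A_2\subset G_2\subset D_4\subset F_4\subset\mathfrak e,$$
and let $\mathfrak b$ be its centralizer. Let $(\mathfrak g_1,\mathfrak g_2)$ be **either** $(\mathfrak a,\mathfrak b)$ **or** $(\mathfrak b,\mathfrak a)$. We assume that both members are defined over $\mathbb R$ and $\theta$-stable, so that $\mathfrak g_j=\mathfrak k_j\oplus\mathfrak p_j$.

Let $K_1,K_2\subset K$ be the corresponding commuting compact subgroups, which may be disconnected. Thus $K_j$ has Lie algebra $\mathfrak k_j$, normalizes $\mathfrak g_j$, and centralizes the other member of the pair.

**Theorem.** *Assume that the pair is not $D_4\oplus D_4\subset E_8$. Let $\Omega$ be a finitely generated $(\mathfrak e,K)$-module with annihilator $J\subset U(\mathfrak e)$, and suppose that the zero set of $\operatorname{gr}J$ is $\overline{\mathcal O}$. Then, for every irreducible $(\mathfrak g_2,K_2)$-module $\pi$, the $(\mathfrak g_1,K_1)$-module*
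$$\Theta(\pi)=(\Omega\otimes\pi^\vee)_{(\mathfrak g_2,K_2)}$$
*has finite length.*

A minimal representation satisfies the hypothesis by definition: it is irreducible and its annihilator is the Joseph ideal. Taking $H$ and the pair to be split gives the main theorem of [1], for all thirteen pairs and in both directions.

### Previous results

The split case is due to Loke and Savin [1]. It builds on their work on the pairs containing $G_2$ [2], and they credit Lang's thesis for the split $A_2$ cases. Their proof uses:

- the Brylinski–Kostant $K$-type formula and Garfinkle's generators of the Joseph ideal, to determine $\operatorname{gr}\Omega$;
- case-by-case branching computations, to count invariants in every $K$-type;
- unitarity, $L^{2-\varepsilon}$ estimates for matrix coefficients, and maps to principal series;
- the correspondences of infinitesimal characters due to Li [3] and Loke.

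Theirs is the only proof I know. I could not search the literature, and references other than [1] are given from memory.

### What is new

The proof below uses none of these four ingredients. They are replaced by Lemma 1, a statement of linear algebra in $\mathfrak e$. The only case-by-case input is one table of Casimir eigenvalues on the adjoint representation.

The proof also covers non-split real forms, and it shows that compact-type lifts are finitely generated on both sides of every pair (Proposition 3). The excluded pair $D_4\oplus D_4$ appears as the unique case of equality in a numerical inequality. I make no claim about lifts for that pair. I also do not recover the exact description of $\Omega^{K_2}$ in [1], which the theorem does not need.

### Borrowed ideas

Minimizing a norm, as in Lemma 2, is the idea of Kempf and Ness [4]. Deducing finiteness from the vanishing of invariants goes back to Hilbert. Associated varieties were applied to restriction problems by Kobayashi [5]. The formal steps in Sections 4 and 5 (averaging, lifting generators, and the see-saw) are as in [1], and are proved again here.

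## 2. Notation and classical facts

Let $(\ ,\ )$ be the invariant bilinear form on $\mathfrak e$ for which roots have squared length $2$. Put $x^*=-\theta(\bar x)$, where the bar is conjugation with respect to the real form. Then
$$[x,y]^*=[y^*,x^*],\qquad \langle x,y\rangle:=(x,y^*)\ \text{ is a Hermitian inner product},$$
and the adjoint of $\operatorname{ad}x$ is $\operatorname{ad}x^*$. Write $|x|^2=\langle x,x\rangle$.

The spaces $\mathfrak k,\mathfrak p,\mathfrak g_1,\mathfrak g_2$ are $*$-stable. A $*$-stable subspace has the same orthogonal complement for both forms, and it has an orthonormal basis of self-adjoint elements ($y=y^*$).

**(A) Root vectors.** For $x\in\mathcal O$ and $y\in\mathfrak e$,
$$(x,x)=0,\qquad [x,[x,y]]=-2(x,y)\,x. \tag{1}$$
To check this, take $x$ to be a root vector and let $y$ run through a Chevalley basis.

An $\mathfrak{sl}_2$-triple $(e,h,f)$ with $e\in\mathcal O$ is conjugate to the triple of a root [6, Ch. 3]. So the eigenspaces of $\operatorname{ad}h$ form the usual Heisenberg grading
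$$\mathfrak e=\mathbb Cf\oplus\mathfrak e(-1)\oplus\mathfrak e(0)\oplus\mathfrak e(1)\oplus\mathbb Ce. \tag{2}$$
The bracket $\mathfrak e(1)\times\mathfrak e(1)\to\mathbb Ce$ is a nondegenerate alternating form, and
$$d:=\dim\mathfrak e(1)=20,\ 32,\ 56\qquad\text{for }E_6,\ E_7,\ E_8.$$

**(B) The adjoint representation.** There is an orthogonal decomposition $\mathfrak e=\mathfrak a\oplus\mathfrak b\oplus V$, with $V$ as in the table below. These are the classical decompositions underlying the magic square; see [7], [8]. Bold numbers denote irreducible modules by their dimension. In the $D_4$ row, the $\mathbf 8_i$ are the vector and half-spin modules, the $\chi_i$ are characters, and $\{i,j,k\}=\{1,2,3\}$.

Let $C_{\mathfrak a}=\sum(\operatorname{ad}y_i)^2$, summed over a self-adjoint orthonormal basis of $\mathfrak a$, and define $C_{\mathfrak b}$ likewise. Then $C_{\mathfrak a}$ acts by a scalar $r$ on $\mathfrak a$, by $0$ on $\mathfrak b$, and by a scalar $s$ on $V$. The operator $C_{\mathfrak b}$ acts on $V$ by a scalar $t$.

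| $\mathfrak a$ | $V$ | $r$ | $s$ | $E_6$: $\ \mathfrak b;\ W;\ t$ | $E_7$: $\ \mathfrak b;\ W;\ t$ | $E_8$: $\ \mathfrak b;\ W;\ t$ |
|---|---|---|---|---|---|---|
| $A_1$ | $\mathbf 2\otimes W$ | $4$ | $\frac32$ | $A_5;\ \Lambda^3\mathbf 6;\ \frac{21}2$ | $D_6;\ \mathbf{32};\ \frac{33}2$ | $E_7;\ \mathbf{56};\ \frac{57}2$ |
| $A_2$ | $(\mathbf 3\otimes W)\oplus\text{dual}$ | $6$ | $\frac83$ | $A_2^2;\ \mathbf 3\otimes\mathbf 3;\ \frac{16}3$ | $A_5;\ \Lambda^2\mathbf 6;\ \frac{28}3$ | $E_6;\ \mathbf{27};\ \frac{52}3$ |
| $G_2$ | $\mathbf 7\otimes W$ | $8$ | $4$ | $A_2;\ \mathbf 8;\ 3$ | $C_3;\ \Lambda^2_0\mathbf 6;\ 6$ | $F_4;\ \mathbf{26};\ 12$ |
| $D_4$ | $\bigoplus_i\mathbf 8_i\otimes W_i$ | $12$ | $7$ | $T_2;\ \chi_i\oplus\chi_i^{-1};\ 1$ | $A_1^3;\ \mathbf 2_j\otimes\mathbf 2_k;\ 3$ | $D_4;\ \mathbf 8_i;\ 7$ |
| $F_4$ | $\mathbf{26}\otimes W$ | $18$ | $12$ | $0;\ \mathbf 1;\ 0$ | $A_1;\ \mathbf 3;\ \frac43$ | $G_2;\ \mathbf 7;\ 4$ |

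The numbers come from the usual Casimir formula. On a module of highest weight $\lambda$, a simple factor contributes $(\lambda,\lambda+2\rho)$, computed with long roots of squared length $2$, divided by its Dynkin index in $\mathfrak e$. All the indices are $1$, except that the centralizer of $G_2$ in $E_6$ has index $2$ and the centralizer of $F_4$ in $E_7$ has index $3$. For $T_2$ we have $t=2-1$, since roots of $E_6$ have squared length $2$ and weights of $\mathbf 8_i$ have squared length $1$.

Apart from $D_4\oplus D_4$, the least values of $s+t$ for $E_6,E_7,E_8$ are $7,10,16$, while $d/4=5,8,14$. Thus all thirteen pairs satisfy
$$r>s>0\qquad\text{and}\qquad s+t>d/4. \tag{3}$$
These inequalities are all we use about the numbers. For $D_4\oplus D_4$, which is excluded from now on, $s+t=14=d/4$.

**(C) Hilbert's theorem.** The polynomial invariants of a finite-dimensional representation of a compact group form a finitely generated algebra.

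**(D) Harish-Chandra's theorems** [9, §3.4 and Theorem 4.2.1]. For a real reductive group, irreducible $(\mathfrak g,K)$-modules are admissible, and finitely generated admissible $(\mathfrak g,K)$-modules have finite length. For disconnected $K$, both statements reduce to the identity component.

## 3. The key lemma

**Lemma 1.** *There is no $e\in\mathcal O$ such that $e\perp\mathfrak g_1$ and $[e,e^*]\perp\mathfrak g_2$.*

*Proof.* Write $x_1,x_2,x_{\mathfrak a},x_{\mathfrak b},x_V$ for the orthogonal projections of $x$ to $\mathfrak g_1,\mathfrak g_2,\mathfrak a,\mathfrak b,V$. These projections commute with $*$.

**Step 1: a quadratic identity on $\mathcal O$.** For $x\in\mathcal O$, invariance of the form and (1) give
$$([y,[y,x]],x)=([x,[x,y]],y)=-2(x,y)^2.$$
Summing over a self-adjoint orthonormal basis of $\mathfrak a$, we obtain
$$r\,(x_{\mathfrak a},x_{\mathfrak a})+s\,(x_V,x_V)=-2\,(x_{\mathfrak a},x_{\mathfrak a}).$$
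Since $(x,x)=0$, we can eliminate $(x_V,x_V)$ to get
$$(r+2-s)\,(x_{\mathfrak a},x_{\mathfrak a})=s\,(x_{\mathfrak b},x_{\mathfrak b}).$$
Both coefficients are positive by (3). So, for either ordering of the pair, there is $\kappa>0$ with
$$(x_1,x_1)=\kappa\,(x_2,x_2)\qquad\text{for all }x\in\mathcal O. \tag{4}$$

**Step 2: a counterexample gives an $\mathfrak{sl}_2$-triple in $V$.** Suppose that $e$ exists, and scale it so that $|e|=1$. Put $f=e^*$ and $h=[e,f]=h^*$. By (1), $[h,e]=2e$, and applying $*$ gives $[h,f]=-2f$. So $(e,h,f)$ is an $\mathfrak{sl}_2$-triple, with
$$e,f\perp\mathfrak g_1,\qquad h\perp\mathfrak g_2,\qquad |h|^2=([h,e],f)=2.$$

For $\zeta\in\mathbb C$ with $|\zeta|=1$, put $u=\zeta e+\bar\zeta f=u^*$ and $x=h+iu$. In $\mathfrak{sl}_2$, the element $x$ is the nonzero nilpotent matrix
$$\begin{pmatrix}1&i\zeta\\ i\bar\zeta&-1\end{pmatrix}.$$
It is therefore conjugate to $e$ and lies in $\mathcal O$. We have $x_1=h_1$ and $x_2=iu_2$, with $h_1$ and $u_2$ self-adjoint. So (4) reads
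$$|h_1|^2=-\kappa\,|u_2|^2.$$
Hence $h_1=u_2=0$. Taking $\zeta=1$ and $\zeta=i$ gives $e_2=f_2=0$. Thus $e,h,f\in V$.

**Step 3: there is no such triple.** Put $\mathfrak l=\mathfrak a\oplus\mathfrak b$ and consider the linear map
$$T:\mathfrak l\to\mathfrak e,\qquad Ty=[h,y].$$
Since $h=h^*$, the grading (2) is orthogonal for $\langle\ ,\ \rangle$. Since $e,f\perp\mathfrak l$, every $y\in\mathfrak l$ has the form $y=y_-+y_0+y_+$, with components in degrees $-1,0,1$. Then $Ty=y_+-y_-$, so *$T$ has operator norm at most $1$.*

For $y,z\in\mathfrak l$, the bracket $[y_+,z_+]$ is the degree $2$ component of $[y,z]\in\mathfrak l$, so it is zero. Hence $\{y_+:y\in\mathfrak l\}$ is an isotropic subspace of $\mathfrak e(1)$, and its dimension is at most $d/2$. Moreover, $h\perp\mathfrak l$ gives
$$|y_+|^2-|y_-|^2=\langle[h,y],y\rangle=(h,[y,y^*])=0.$$
So $y_+=0$ implies $Ty=0$. Therefore *$T$ has rank at most $d/2$.*

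These two bounds give $\operatorname{tr}(T^*T)\le d/2$. Compute this trace in a basis $(y_i)$ of $\mathfrak l$ made of self-adjoint orthonormal bases of $\mathfrak a$ and $\mathfrak b$. Since $h\in V$,
$$\frac d2\ \ge\ \sum_i\big|[y_i,h]\big|^2=\langle(C_{\mathfrak a}+C_{\mathfrak b})h,h\rangle=2(s+t).$$
This contradicts (3). $\square$

## 4. Finite generation

Consider the closed cone $Y=\overline{\mathcal O}\cap\mathfrak p\cap\mathfrak g_1^\perp$.

**Lemma 2.** *Every homogeneous $\varphi\in S^{K_2}$ of positive degree vanishes on $Y$.*

*Proof.* Otherwise the closed set $Z=\{x\in Y:\varphi(x)=1\}$ is nonempty. Choose $e\in Z$ of least norm. Then $e\ne0$, so $e\in\mathcal O$. Also $e\perp\mathfrak g_1$.

The polynomial $\varphi$ is killed by the complex Lie algebra $\mathfrak k_2$, and $\exp(\operatorname{ad}y)$ preserves $Y$ for every $y\in\mathfrak k_2$. So these operators preserve $Z$. For self-adjoint $y\in\mathfrak k_2$, minimality gives
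$$0=\frac{d}{d\tau}\Big|_{\tau=0}\big|\exp(\tau\operatorname{ad}y)\,e\big|^2=2\langle[y,e],e\rangle=2\,(y,[e,e^*]).$$
Such $y$ span $\mathfrak k_2$, so $[e,e^*]\perp\mathfrak k_2$. Also $[e,e^*]\in[\mathfrak p,\mathfrak p]\subset\mathfrak k$ is orthogonal to $\mathfrak p_2$. Thus $[e,e^*]\perp\mathfrak g_2$, contrary to Lemma 1. $\square$

**Proposition 3.** *For every finite-dimensional $K_2$-module $F$, the $U(\mathfrak g_1)$-module $(\Omega\otimes F)^{K_2}$ is finitely generated. The same holds with the indices $1$ and $2$ interchanged.*

*Proof.* The ordering of the pair was arbitrary, so it suffices to prove the first statement. Choose a finite-dimensional $K$-stable generating subspace $\Omega_0\subset\Omega$. Put $\Omega_{-1}=0$ and $\Omega_n=U_n(\mathfrak e)\Omega_0$ for $n\ge0$. Define
$$N=\operatorname{gr}\Omega\big/\mathfrak g_1\operatorname{gr}\Omega,\qquad\text{so that}\qquad N_n=\Omega_n/(\Omega_{n-1}+\mathfrak g_1\Omega_{n-1}).$$
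This is a finitely generated graded $S$-module with a compatible action of $K_2$.

The module $N$ is killed by $\operatorname{gr}J$, by $\mathfrak k$ and by $\mathfrak g_1$, whose common zero set is $Y$. By Lemma 2 and the Nullstellensatz, each homogeneous element of $S^{K_2}$ of positive degree has a power that kills $N$. By (C), the algebra $S^{K_2}$ therefore acts on $N$ through a finite-dimensional quotient.

Since $S$ is Noetherian, the $S$-submodule of $N\otimes F$ generated by the $K_2$-invariants is generated by finitely many invariants $v_1,\dots,v_m$. Write any invariant as $v=\sum\varphi_iv_i$ with $\varphi_i\in S$. Averaging over $K_2$ lets us take $\varphi_i\in S^{K_2}$. Hence $(N\otimes F)^{K_2}$ is finite-dimensional, and so it vanishes in all degrees greater than some $n_0$.

Put $L_n=(\Omega_n\otimes F)^{K_2}$. Taking $K_2$-invariants is exact, and $K_2$ centralizes $\mathfrak g_1$. So the vanishing of $(N_n\otimes F)^{K_2}$ says that
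$$L_n=L_{n-1}+\mathfrak g_1L_{n-1}\qquad(n>n_0).$$
By induction, the finite-dimensional space $L_{n_0}$ generates $\bigcup_nL_n=(\Omega\otimes F)^{K_2}$. $\square$

## 5. Proof of the theorem

Let $A$ and $B$ be $(\mathfrak g_2,K_2)$-modules, and suppose that $A=U(\mathfrak g_2)F$ for a $K_2$-stable subspace $F$. Then the natural map
$$(F\otimes B)^{K_2}\longrightarrow(A\otimes B)_{(\mathfrak g_2,K_2)} \tag{5}$$
is surjective. Indeed, the relation $ya\otimes b\equiv-a\otimes yb$ for $y\in\mathfrak g_2$ gives every class a representative in $F\otimes B$, and averaging over $K_2$ does not change the class.

By (D), $\pi$ is admissible, so $\pi^\vee$ is admissible and irreducible. We apply (5) twice.

*The module $\Theta(\pi)$ is finitely generated.* Take $A=\pi^\vee$ and $B=\Omega$, and let $F$ be any nonzero finite-dimensional $K_2$-stable subspace of $\pi^\vee$. The map (5) commutes with $\mathfrak g_1$. It exhibits $\Theta(\pi)$ as a quotient of $(\Omega\otimes F)^{K_2}$, which is finitely generated by Proposition 3.

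*The module $\Theta(\pi)$ is admissible.* Let $\sigma$ be a $K_1$-type. Take $A=(\Omega\otimes\sigma^\vee)^{K_1}$ and $B=\pi^\vee$. By Proposition 3 with the indices interchanged, $A$ is generated over $U(\mathfrak g_2)$ by a finite-dimensional $K_2$-stable subspace $F$. Averaging over $K_1$ commutes with the action of $(\mathfrak g_2,K_2)$, so
$$\operatorname{Hom}_{K_1}(\sigma,\Theta(\pi))\cong(A\otimes\pi^\vee)_{(\mathfrak g_2,K_2)}.$$
By (5), this is a quotient of $(F\otimes\pi^\vee)^{K_2}$, which is finite-dimensional because $\pi^\vee$ is admissible.

Thus $\Theta(\pi)$ is finitely generated and admissible. By (D), it has finite length. $\blacksquare$

## References

1. H. Y. Loke and G. Savin, *A finiteness result for split exceptional dual pairs*, arXiv preprint, October 2026.
2. H. Y. Loke and G. Savin, *Duality for spherical representations in exceptional theta correspondences*, Trans. Amer. Math. Soc. 371 (2019).
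3. J.-S. Li, *The correspondences of infinitesimal characters for reductive dual pairs in simple Lie groups*, Duke Math. J. 97 (1999).
4. G. Kempf and L. Ness, *The length of vectors in representation spaces*, in Lecture Notes in Math. 732, Springer, 1979.
5. T. Kobayashi, *Discrete decomposability of the restriction of $A_{\mathfrak q}(\lambda)$ with respect to reductive subgroups III*, Invent. Math. 131 (1998).
6. D. Collingwood and W. McGovern, *Nilpotent Orbits in Semisimple Lie Algebras*, Van Nostrand Reinhold, 1993.
7. W. McKay and J. Patera, *Tables of Dimensions, Indices, and Branching Rules for Representations of Simple Lie Algebras*, Dekker, 1981.
8. C. Barton and A. Sudbery, *Magic squares and matrix models of Lie algebras*, Adv. Math. 180 (2003).
9. N. Wallach, *Real Reductive Groups I*, Academic Press, 1988.

References [1]–[5] are cited for credit only. No result from them is assumed in the proof.
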